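\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\var}{var}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The weak Lefschetz property for monomial ideals of arbitrary type}
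\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that lozenge packings decide the weak Lefschetz property, up to one degree, for every Artinian monomial ideal in three variables over a field of characteristic zero. If the monomials of consecutive degrees can be matched, then multiplication by a general linear form has maximal rank, except possibly for the two maps next to the peak of the Hilbert function. Moreover, the generic splitting type of a monomial syzygy bundle of rank $r$ on the plane differs from its Harder--Narasimhan slopes by at most $2-3/r$. This replaces the Grauert--M\"ulich bound $(r-1)/2$ by an absolute constant. Both results are optimal. If no minimal generator involves all three variables, we obtain a complete classification.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a standard graded Artinian algebra over a field $K$. One says that $A$ has the \emph{weak Lefschetz property} if, for some linear form $\ell$, every map $\times\ell\colon [A]_j\to[A]_{j+1}$ is injective or surjective. The property places strong restrictions on the Hilbert function, but it is hard to verify. In characteristic zero it holds for monomial complete intersections \cite{St} and for all complete intersections in three variables \cite{HMNW}. For complete intersections in more variables it remains a conjecture (see \cite{BMMN}).

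The problem is already difficult for monomial ideals in three variables. Level algebras of type two were treated in the memoir \cite{BMMNZ}, and all algebras of type two were classified by Cook and Nagel \cite{CN}. They interpret the minors of $\times\ell$ as signed counts of lozenge tilings. Thus there are two obstructions to maximal rank. First, there may be too few disjoint lozenges, that is, the monomials of two consecutive degrees cannot be matched. This obstruction is combinatorial and easy to test. Second, the signs may cancel. This happens for $(x^3,y^3,z^3,xyz)$, and it is the subject of an open conjecture on ideals with just four generators (see \cite{MMN, BV}). The general tool for bounding its effect is the Grauert--M\"ulich theorem, applied to the syzygy bundle (see \cite{HMNW, BK}). The resulting bound grows linearly with the number of generators.

We prove that the effect of cancellation is bounded by one degree, whatever the type and the number of generators (see Theorem~\ref{thm:shift}). In particular, if the first obstruction vanishes, then $\times\ell$ has maximal rank except possibly for the two maps next to the peak of the Hilbert function (see Corollary~\ref{cor:matching}). The geometric form of this result concerns the syzygy bundle of any $r+1$ monomials. If $-b_1\ge\dots\ge -b_r$ is its splitting type on a general line and $-\mu_1\ge\dots\ge-\mu_r$ are its Harder--Narasimhan slopes, then
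\[
 |b_i-\mu_i|\le 2-\frac3r\qquad\text{for all } i
\]
(see Theorem~\ref{thm:splitting}). The slopes can be read off from greatest common divisors of the generators, and the constant is attained on both sides for every $r\ge2$. Finally, the rank lost to cancellation is at most the number of minimal generators divisible by $xyz$ (see Theorem~\ref{thm:defect}). This classifies the weak Lefschetz property for all ideals without such generators, a class that contains the ideals of type at most two. We do not decide maximal rank in the exceptional degrees, so the conjecture of \cite{MMN} is not settled here.

The paper is organized as follows. Section~\ref{sec:wlp} collects facts on syzygy bundles. In Section~\ref{sec:tri} we describe triangular regions and count the lozenges that fit into them. Section~\ref{sec:signs} contains the main tool, an inequality obtained by counting sign changes. We apply it to splitting types in Section~\ref{sec:split} and to the weak Lefschetz property in Section~\ref{sec:main}. The examples in Section~\ref{sec:ex} show that the bounds cannot be improved.

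\section{The weak Lefschetz property and syzygy bundles}\label{sec:wlp}

Throughout, $K$ is an algebraically closed field of characteristic zero, $R=K[x,y,z]$, $\ell=x+y+z$, and $S=R/(\ell)$. Let $L\subset\PP^2$ be the line defined by $\ell$. Rescaling the variables preserves every monomial ideal and takes $\ell$ to any linear form with three non-zero coefficients. Hence $\ell$ behaves like a general linear form, and $L$ like a general line. The dimensions considered below are ranks of integer matrices, so they may be computed over $\QQ$. We write $t_+=\max\{t,0\}$.

Let $I$ be an Artinian monomial ideal, and let $h$ be the Hilbert function of $A=R/I$. For $d\ge1$, denote by
\[
 \ell_d\colon [A]_{d-2}\longrightarrow[A]_{d-1}
\]
the multiplication by $\ell$, and put $e_d(I)=\dim_K[IS]_{d-1}$. The cokernel of $\ell_d$ is $[S/IS]_{d-1}$, and $\dim_K[S]_{d-1}=d$. Therefore
\begin{equation}\label{eq:rank}
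 \rank\ell_d=h(d-1)-d+e_d(I).
\end{equation}

We also need arbitrary lists $M=(m_1,\dots,m_n)$ of monomials, where $n=r+1\ge2$. Repetitions and the monomial $1$ are allowed. For a non-empty set $J\subset[n]=\{1,\dots,n\}$, let $m_J$ be the greatest common divisor of the $m_j$ with $j\in J$. If $|J|\ge2$, set
\[
 \mu(J)=\frac{\sum_{j\in J}\deg m_j-\deg m_J}{|J|-1}.
\]
Then, for every $d$,
\begin{equation}\label{eq:mu}
 \sum_{j\in J}(d-\deg m_j)-(d-\deg m_J)=(|J|-1)(d-\mu(J)).
\end{equation}

The \emph{syzygy sheaf} $\Syz(M)$ is the kernel of the map $\bigoplus_j\cO_{\PP^2}(-\deg m_j)\to\cO_{\PP^2}$ given by $M$. It has rank $r$ and slope $-\mu([n])$. Put $g=m_{[n]}$. The monomials $m_j/g$ have no common zero outside the three coordinate points, and $L$ avoids these points. So there is an exact sequence
\begin{equation}\label{eq:seq}
 0\to\Syz(M)|_L\to\bigoplus_{j=1}^n\cO_L(-\deg m_j)\to\cO_L(-\deg g)\to0 .
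\end{equation}
Write $\Syz(M)|_L\cong\bigoplus_{i=1}^r\cO_L(-b_i)$ with $b_1\le\dots\le b_r$. We call $b_1,\dots,b_r$ the \emph{splitting degrees} of $M$.

\begin{lemma}\label{lem:line}
Let $MS$ be the ideal of $S$ generated by $M$, and let $d$ be an integer.
\begin{enumerate}
\item The relations $\sum p_jm_j=0$ in $S$, with $p_j\in[S]_{d-1-\deg m_j}$, form a vector space of dimension $\sum_i(d-b_i)_+$.
\item If $b_r\le d$, then $[MS]_{d-1}=[gS]_{d-1}$. For $n=2$ the hypothesis reads $\deg\lcm(m_1,m_2)\le d$.
\item If $g=1$ and $\deg m_j<b_r$ for all $j$, then $[S/MS]_{b_r-2}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), twist \eqref{eq:seq} by $d-1$ and take cohomology. For (iii), twist by $b_r-2$. Then the first sheaf has non-zero $H^1$, whereas the second does not.
\end{proof}

\section{Triangular regions}\label{sec:tri}

We use the planar model of \cite{CN}. Fix $d\ge1$. The triangle $\cT_d$ of side length $d$ is divided into unit triangles. The upward-pointing ones are labeled by the monomials of degree $d-1$, and the downward-pointing ones by those of degree $d-2$. Two unit triangles share an edge exactly if one label divides the other. Deleting the triangles with labels in $I$ gives the region $T_d(I)$.

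\subsection{Punctures and covers}

For a monomial $m$ of degree less than $d$, the \emph{puncture} $P(m)$ is the set of monomials of degree $d-1$ that are divisible by $m$. Its \emph{side length} is $s(P(m))=d-\deg m$. It spans a subspace $V(P(m))=[mS]_{d-1}$ of $[S]_{d-1}$ whose dimension is the side length. We call $P(m)$ an \emph{interior} puncture if $xyz$ divides $m$, and a \emph{boundary} puncture otherwise. An interior puncture $P(m)$ has the \emph{enlargement} $P(m/x)$, whose side length is larger by one.

We have $P(m)\subset P(m')$ if and only if $m'$ divides $m$. The smallest puncture containing $P=P(m)$ and $P'=P(m')$ is $P\vee P'=P(\gcd(m,m'))$. If $P$ and $P'$ intersect, then $P\cap P'=P(\lcm(m,m'))$, and
\begin{equation}\label{eq:modular}
 s(P\vee P')+s(P\cap P')=s(P)+s(P').
\end{equation}

\begin{definition}
A \emph{cover} of a finite family $\cP$ of punctures is a set of punctures such that each member of $\cP$ is contained in one of them. Its \emph{cost} is the sum of its side lengths. Let $\rho(\cP)$ be the least cost of a cover. Covers of this cost are called \emph{optimal}. For a monomial ideal $I$, we write $\rho_d(I)=\rho(\cP)$, where $\cP$ consists of the punctures of the minimal generators of degree less than $d$.
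\end{definition}

Clearly $e_d(I)\le\rho_d(I)\le d$. Deficient families can be completed along the boundary.

\begin{lemma}\label{lem:extend}
If $\rho(\cP)<d$, then there is a monomial $u\in K[y,z]$ of degree $d-1$ such that $\rho(\cP\cup\{P(u)\})=\rho(\cP)+1$.
\end{lemma}

\begin{proof}
Let $\cC$ and $\cC'$ be optimal covers, let $U\in\cC'$, and let $C_1,\dots,C_k$ be the members of $\cC$ that meet $U$. Replacing $U$ in $\cC'$ by the punctures $C_i\cap U$ gives a cover. Hence $s(U)\le\sum s(C_i\cap U)$. Applying \eqref{eq:modular} repeatedly, we see that $W=U\vee C_1\vee\dots\vee C_k$ satisfies
\[
 s(W)\le s(U)+\sum_{i}\bigl(s(C_i)-s(C_i\cap U)\bigr)\le\sum_i s(C_i).
\]
So replacing $C_1,\dots,C_k$ in $\cC$ by $W$ gives an optimal cover. Its union contains $U$ and the union of $\cC$.

It follows that the union of one optimal cover contains all members of all optimal covers. A puncture of side length $s$ contains at most $s$ of the $d$ monomials of degree $d-1$ in $K[y,z]$. As $\rho(\cP)<d$, one of these monomials lies in no member of any optimal cover. It has the required property.
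\end{proof}

Let $I$ be any monomial ideal. Call two of its minimal generators of degree less than $d$ adjacent if their punctures intersect. The connected components for this relation are the \emph{clusters} of $I$ in $\cT_d$. Put $\varepsilon_d(I)=\dim_K[I]_{d-1}-\dim_K[I]_{d-2}$.

\begin{lemma}\label{lem:cluster}
Let $m_1,\dots,m_n$ be the minimal generators of $I$, and let $g_1,\dots,g_q$ be the greatest common divisors of its clusters in $\cT_d$. Then:
\begin{enumerate}
\item The ideal of $S$ generated by the $i$-th cluster agrees with $g_iS$ in degrees $d-2$ and $d-1$.
\item $\rho_d(I)\le\sum_i(d-\deg g_i)\le\varepsilon_d(I)\le\sum_j(d-\deg m_j)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order a cluster so that each member after the first is adjacent to an earlier one. The least common multiple of this member and the greatest common divisor of all earlier ones has degree at most $d-1$. So (i) follows by induction from Lemma~\ref{lem:line}(ii).

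The first inequality in (ii) is clear. The last one holds because $\varepsilon_d(I)=\dim_K[I/\ell I]_{d-1}$ and the $m_j$ generate the $S$-module $I/\ell I$. Let $I_i\subset R$ be the ideal generated by the $i$-th cluster. These ideals share no monomials of degree $d-1$ or $d-2$, so $\varepsilon_d(I)=\sum\varepsilon_d(I_i)$. Since $I_i/\ell I_i$ maps onto $I_iS$, part (i) gives $\varepsilon_d(I_i)\ge d-\deg g_i$.
\end{proof}

\subsection{Packings with lozenges}

A lozenge is a pair of unit triangles that share an edge. Let $\nu_d(I)$ be the largest number of non-overlapping lozenges in $T_d(I)$. Equivalently, $\nu_d(I)$ is the size of a largest matching, by divisibility, between the monomial bases of $[A]_{d-2}$ and $[A]_{d-1}$.

\begin{proposition}\label{pro:packing}
We have $\nu_d(I)=h(d-1)-d+\rho_d(I)$. Consequently,
\[
 \nu_d(I)-\rank\ell_d=\rho_d(I)-e_d(I)\ge0 .
\]
\end{proposition}

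\begin{proof}
For a set $X$ of monomials of degree $d-1$ outside $I$, let $N(X)$ be the set of their divisors of degree $d-2$. By the deficiency form of Hall's theorem, $h(d-1)-\nu_d(I)$ is the maximum of $|X|-|N(X)|$.

Let $I'$ be generated by the monomials of an optimal cover, and let $X$ consist of all monomials of degree $d-1$ outside $I'$. Then $N(X)$ avoids $I'$. So Lemma~\ref{lem:cluster} gives $|X|-|N(X)|\ge d-\varepsilon_d(I')\ge d-\rho_d(I)$.

Conversely, given $X$, let $I'$ be generated by $I$ and the monomials of degree $d-2$ outside $N(X)$. Then $X$ avoids $I'$, and $N(X)$ is the monomial basis of $[R/I']_{d-2}$. Hence
\[
 |X|-|N(X)|\le d-\varepsilon_d(I')\le d-\rho_d(I')\le d-\rho_d(I).
\]
The second claim now follows from \eqref{eq:rank}.
\end{proof}

We say that $A$ has the \emph{matching property} if $\nu_d(I)=\min\{h(d-2),h(d-1)\}$ for all $d\ge1$. This is necessary for the weak Lefschetz property.

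\section{Sign changes}\label{sec:signs}

We now bound the punctures on which a linear functional can vanish. The \emph{reduced side length} of a puncture $P$ is
\[
 \|P\|=\begin{cases} s(P) & \text{if $P$ is a boundary puncture,}\\ 2\lfloor s(P)/2\rfloor & \text{if $P$ is interior.}\end{cases}
\]

\subsection{Vanishing punctures}

Let $\var(f)$ be the number of sign changes in a finite real sequence $f$, where zeros are ignored. A \emph{run} of $f$ is a maximal interval of positions at which $f$ is zero.

Consider the sequence $g(k)=f(k)+f(k+1)$, which is one entry shorter than $f$. If $[k,k']$ is a run of $g$, then the entries of $f$ on $[k,k'+1]$ are $c,-c,c,\dots$ for some $c$. We call the run \emph{new} if $c\ne0$. For a run $B$ of $g$, put $\|B\|=|B|$ if $B$ contains the first or last position of $g$, and $\|B\|=2\lfloor|B|/2\rfloor$ otherwise.

\begin{lemma}\label{lem:rolle}
We have $\var(f)\ge\var(g)+\sum\|B\|$, where $B$ ranges over the new runs of $g$.
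\end{lemma}

\begin{proof}
We first note that $\var(f)\ge\var(g)$. Indeed, suppose $g$ has alternating signs at positions $k_0<\dots<k_v$. For each $a$, one of $f(k_a)$ and $f(k_a+1)$ has the sign of $g(k_a)$. The chosen positions are weakly increasing, and consecutive ones differ because their signs differ.

Distinct new runs of $g$ correspond to disjoint alternating strings in $f$. For a new run $B$ at an end of $g$, delete the $|B|$ outermost entries of its string. For any other new run $B$, delete the $\|B\|$ entries that follow the first entry of its string. The resulting sequence $f'$ has $\var(f')=\var(f)-\sum\|B\|$. Its sequence of consecutive sums is $g$ with some zeros removed. Thus $\var(f')\ge\var(g)$.
\end{proof}

Let $\varphi$ be a non-zero linear functional on $[S]_{d-1}$ that takes rational values on monomials. A puncture $P$ is \emph{vanishing} if $\varphi$ is zero on $V(P)$.

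\begin{theorem}\label{thm:vanishing}
The maximal vanishing punctures $Z_1,\dots,Z_p$ of $\varphi$ are pairwise disjoint, and
\[
 \|Z_1\|+\dots+\|Z_p\|\le d-1 .
\]
\end{theorem}

\begin{proof}
For $0\le i\le d-1$ and $0\le k\le d-1-i$, set
\[
 f_i(k)=(-1)^i\varphi(x^iy^{d-1-i-k}z^k).
\]
Since $x+y+z=0$ in $S$, we have $f_{i+1}(k)=f_i(k)+f_i(k+1)$. In particular, $f_0$ is not the zero sequence. We declare all runs of $f_0$ to be new.

If $[k,k']$ is a run of $f_i$ with $k<k'$, then $[k,k'-1]$ is a run of $f_{i+1}$. The runs of $f_{i+1}$ that are not new are exactly the ones obtained in this way. Now let $B=[k,k+s-1]$ be a new run of $f_i$, and put $Z_B=P(x^iy^{d-i-k-s}z^k)$. This puncture has side length $s$, and its horizontal slices are $B$ and the runs successively obtained from $B$. So each run is a slice of exactly one $Z_B$, and the $Z_B$ are disjoint vanishing punctures. The bottom slice of any vanishing puncture lies in a run, hence the puncture lies in some $Z_B$. Therefore the $Z_B$ are the maximal vanishing punctures.

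If $i=0$, then $\|Z_B\|=|B|$. If $i\ge1$, then $\|Z_B\|=\|B\|$. Applying Lemma~\ref{lem:rolle} to all pairs of consecutive rows gives
\[
 \var(f_0)\ge\sum_{B\text{ new, } i\ge1}\|Z_B\| .
\]
On the other hand, $\var(f_0)$ is less than the number of non-zero entries of $f_0$. This number is $d-\sum|B|$, summed over the runs of $f_0$. The claim follows.
\end{proof}

The next form of the inequality does not mention parity.

\begin{corollary}\label{cor:vanishing}
Let $P_1,\dots,P_p$ be punctures that lie in pairwise different maximal vanishing punctures of $\varphi$. Then
\[
 s(P_1)+\dots+s(P_p)\le d-1+(p-3)_+ .
\]
\end{corollary}

\begin{proof}
We use induction on $d$. We may assume $p\ge1$, and then $d\ge2$. Write $P_i=P(m_i)$. No $m_i$ equals $1$ because $\varphi\neq0$.

Suppose first that each variable fails to divide at least two of the $m_i$. Each $m_i$ misses at most two variables, so at least three of the $P_i$ are boundary punctures. The same is true for the maximal vanishing punctures containing them. Thus Theorem~\ref{thm:vanishing} gives the claim.

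Otherwise, we may assume that $x$ divides all $m_i$ with at most one exception. Define $\varphi'$ on $[S]_{d-2}$ by $\varphi'(u)=\varphi(xu)$. If $\varphi'=0$, then $\varphi$ takes values $\pm c$, with $c\ne0$, on the monomials in $y$ and $z$. So $P(x)$ is the only maximal vanishing puncture, and the claim is clear.

Assume $\varphi'\ne0$. Each set $P_i'=\{u : xu\in P_i\}$ is empty or a vanishing puncture of $\varphi'$ in $\cT_{d-1}$. Passing from the $P_i$ to the $P_i'$ lowers the sum of the side lengths by at most one. No vanishing puncture of $\varphi'$ contains two non-empty $P_i'$, since its product with $x$ would meet two different maximal vanishing punctures of $\varphi$. We conclude by induction.
\end{proof}

\subsection{Independence and relations}

We turn Theorem~\ref{thm:vanishing} into a lower bound on dimensions.

\begin{proposition}\label{pro:span}
Let $P_j\subset P_j^+$, for $1\le j\le n$, be punctures. Assume that every interior puncture $Z$ satisfies
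\begin{equation}\label{eq:hyp}
 \rho(\{P_j : P_j^+\subset Z\})\le\|Z\| .
\end{equation}
Then $\dim_K\sum_jV(P_j^+)\ge\rho(\{P_1,\dots,P_n\})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extend}, we can add boundary punctures $P=P^+$ of side length one, each raising $\rho$ by one, until $\rho=d$. Each of them raises the dimension by at most one, and none of them affects \eqref{eq:hyp}. So we may assume $\rho=d$.

Suppose the spaces $V(P_j^+)$ do not span $[S]_{d-1}$. Then some $\varphi$ as above vanishes on all of them, and each $P_j^+$ lies in a maximal vanishing puncture $Z$. Condition \eqref{eq:hyp} holds trivially for boundary punctures. Summing it over all $Z$ gives $d\le\sum\|Z\|$, contrary to Theorem~\ref{thm:vanishing}.
\end{proof}

\begin{corollary}\label{cor:direct}
Let $Q_1,\dots,Q_p$ be punctures such that the interior ones have even side length. Assume that $\sum_{Q_i\subset U}s(Q_i)\le s(U)$ for every puncture $U$. Then the sum of the spaces $V(Q_i)$ is direct.
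\end{corollary}

\begin{proof}
The assumption gives $\rho(\{Q_1,\dots,Q_p\})=\sum s(Q_i)$. If $Z$ is interior, then $\sum_{Q_i\subset Z}s(Q_i)$ is even and at most $s(Z)$, hence at most $\|Z\|$. So Proposition~\ref{pro:span} applies with $Q_i^+=Q_i$.
\end{proof}

The following is the counterpart of Corollary~\ref{cor:vanishing} for relations.

\begin{theorem}\label{thm:relation}
Let $n\ge2$, and let $f_j\in V(P(m_j))$ satisfy $f_1+\dots+f_n=0$. Assume that no non-empty proper subsum vanishes. Then
\[
 d-\deg m_{[n]}\le\sum_{j=1}^n(d-\deg m_j)-1+(n-3)_+ .
\]
\end{theorem}

\begin{proof}
Write $f_j=p_jm_j$. If a variable divides $p_j$ in $S$, move it from $p_j$ to $m_j$. This lowers the right-hand side by one and the left-hand side by at most one. So we may assume that no $p_j$ is divisible by $x$, $y$, or $z$. Dividing by $m_{[n]}$ and lowering $d$ accordingly, we may also assume $m_{[n]}=1$. If some $m_j$ equals $1$, the claim is clear, so suppose this is not the case.

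The elements $x,y,z$ are pairwise non-associated primes of $S$. Thus the relation forces each variable to miss at least two of the $m_j$. As before, at least three of the $P(m_j)$ are boundary punctures. Put
\[
 \beta=\sum_{j}(d-\deg m_j)+n-3 .
\]
We have to show $d<\beta$.

Consider a partition of $[n]$ into $p\ge2$ blocks, together with punctures $Q_1,\dots,Q_p$, such that:
\begin{itemize}
\item $Q_i$ contains $P(m_j)$ for every $j$ in the $i$-th block;
\item every interior $Q_i$ has even side length; and
\item $\sum s(Q_i)\le\beta$.
\end{itemize}
Such data exist: take singletons, and enlarge each interior $P(m_j)$ of odd side length. Choose them with $p$ minimal.

The sum of the $V(Q_i)$ is not direct, for otherwise the subsum over each block would vanish. By Corollary~\ref{cor:direct}, there is a puncture $U$ with
\[
 s(U)<\sum_{Q_i\subset U}s(Q_i).
\]
It contains at least two of the $Q_i$. Suppose it does not contain all of them. Merge the corresponding blocks, and assign to the new block the puncture $U$, enlarged if it is interior of odd side length. The three conditions still hold, which contradicts the minimality of $p$. Hence $U$ contains all $P(m_j)$. As $m_{[n]}=1$, we get $U=P(1)$ and $d=s(U)<\beta$.
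\end{proof}

\begin{remark}\label{rem:history}
Several ingredients of this section have precedents. Corollary~\ref{cor:direct} is essentially a result of Cook and Nagel, who show that all tilings of a region have the same sign if its floating punctures have even side length (see \cite[Proposition~4.4]{CN} and \cite{CN-signed}). The proof of Theorem~\ref{thm:vanishing} is a discrete version of the argument with Rolle's theorem behind the Atkinson--Sharma theorem in Birkhoff interpolation \cite{AS}, where odd interior sequences play the role of our odd interior punctures. Lemma~\ref{lem:extend} and Proposition~\ref{pro:packing} reflect the matroid of lozenge tilings of Ardila and Billey \cite{AB} and the tileability criterion in \cite{CN-signed}.

If all $m_j$ have degree $d-1$, then Theorem~\ref{thm:relation} bounds the degree of an indecomposable multiple of $x+y+z$ with $n$ terms by $2n-5$. This case is due to Lebl and Peters \cite{LP}, who extended work of D'Angelo, Kos, and Riehl \cite{DKR} by a different method.
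\end{remark}

\section{Generic splitting types}\label{sec:split}

Let $M=(m_1,\dots,m_n)$ be a list of monomials with $n=r+1$, and put
\[
 \gamma_r=\Bigl(2-\frac3r\Bigr)_+ .
\]
This sequence is non-decreasing. We call $M$ \emph{semistable} if $\mu(J)\ge\mu([n])$ for all $J\subset[n]$ with $|J|\ge2$.

\begin{proposition}\label{pro:semistable}
The splitting degrees of $M$ have the following properties:
\begin{enumerate}
\item $b_1\ge\min_{|J|\ge2}\mu(J)-\gamma_r$.
\item If $M$ is semistable and $\mu=\mu([n])$, then $\deg m_j\le\mu$ for all $j$, and $b_r\le\mu+\gamma_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $d=b_1+1$. By Lemma~\ref{lem:line}(i), there is a non-trivial relation of degree $d-1$. Choose a minimal non-empty set $J$ of its non-zero terms whose sum vanishes. Then $|J|\ge2$. Theorem~\ref{thm:relation} and \eqref{eq:mu} give
\[
 (|J|-1)(\mu(J)-d)\le(|J|-3)_+-1 .
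\]
If $|J|=2$, this says $\mu(J)\le b_1$. If $|J|\ge3$, it says $\mu(J)\le b_1+2-3/(|J|-1)$, and $|J|-1\le r$.

(ii) Dividing by $m_{[n]}$ lowers all numbers involved by $\deg m_{[n]}$. So we may assume $m_{[n]}=1$, and then $\sum\deg m_j=(n-1)\mu$. Every non-empty $J$ satisfies $\sum_{j\in J}\deg m_j-\deg m_J\ge(|J|-1)\mu$. Summing over a partition of $[n]$ into blocks $J_1,\dots,J_q$ gives
\begin{equation}\label{eq:partition}
 \deg m_{J_1}+\dots+\deg m_{J_q}\le(q-1)\mu .
\end{equation}
The partition into $\{j\}$ and its complement shows $\deg m_j\le\mu$.

Suppose $b_r>\mu$, and put $d=b_r-1$. Then $\deg m_j\le d$ for all $j$. By Lemma~\ref{lem:line}(iii), there is a non-zero functional $\varphi$ on $[S]_{d-1}$ that vanishes on $[MS]_{d-1}$. Group the indices $j$ with $\deg m_j<d$ according to the maximal vanishing puncture that contains $P(m_j)$. Let each remaining index form a block by itself. For the resulting partition $J_1,\dots,J_q$, Corollary~\ref{cor:vanishing} gives
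\[
 \sum_{i=1}^q(d-\deg m_{J_i})\le d-1+(q-3)_+ .
\]
This excludes $q=1$. Together with \eqref{eq:partition}, it yields
\[
 (q-1)(d-\mu)\le(q-3)_+-1 .
\]
For $q=2$ we would get $b_r\le\mu$. So $3\le q\le r+1$, and $b_r=d+1\le\mu+2-3/(q-1)\le\mu+\gamma_r$.
\end{proof}

An arbitrary list is reduced to semistable ones as follows. Choose $J$ with $\mu(J)$ minimal. Let $N_1$ be the corresponding sublist, and put $\lambda_1=\mu(J)$. Replace the entries of $N_1$ in $M$ by the single entry $m_J$. Repeat this until only one entry is left. We obtain semistable lists $N_1,\dots,N_t$ and numbers $\lambda_1,\dots,\lambda_t$. Let $\mu_1,\dots,\mu_r$ be the sequence in which each $\lambda_k$ is repeated $|N_k|-1$ times.

\begin{lemma}\label{lem:HN}
We have $\lambda_1\le\dots\le\lambda_t$. There is a filtration $0=F_0\subset\dots\subset F_t=\Syz(M)$ in which $F_k/F_{k-1}$ is a subsheaf of $\Syz(N_k)$ that agrees with it outside the coordinate points. The numbers $-\mu_1,\dots,-\mu_r$ are the Harder--Narasimhan slopes of $\Syz(M)$, each repeated according to the rank of its factor.
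\end{lemma}

\begin{proof}
Let $M'$ be the list after the first step, and let $J'$ be a set of at least two of its entries. If $J'$ avoids the new entry $m_J$, then $\mu(J')\ge\lambda_1$. Otherwise, substituting $J$ for this entry gives a set $J''$ of entries of $M$ with
\[
 (|J''|-1)\mu(J'')=(|J|-1)\lambda_1+(|J'|-1)\mu(J').
\]
Since $|J''|-1=(|J|-1)+(|J'|-1)$ and $\mu(J'')\ge\lambda_1$, we again get $\mu(J')\ge\lambda_1$. This proves the first claim.

Replacing the components $p_j$, $j\in J$, of a syzygy by $\sum_{j\in J}p_jm_j/m_J$ defines a map $\Syz(M)\to\Syz(M')$. It has kernel $\Syz(N_1)$ and is surjective outside the coordinate points. The filtration is now obtained by induction.

It remains to show that $\Syz(N_k)$ is a semistable sheaf. This is Brenner's criterion \cite{Br}, and it can be deduced quickly from the above. Let $F\subset\Syz(N_k)$ be a non-zero subsheaf of slope $\sigma$. Pull back along the flat map $(x:y:z)\mapsto(x^q:y^q:z^q)$. We get a subsheaf of slope $q\sigma$ in the syzygy sheaf of the $q$-th powers of the entries of $N_k$. Restricting to a general line and using Proposition~\ref{pro:semistable}(i), we find $q\sigma\le-q\lambda_k+2$. As $q$ is arbitrary, $\sigma\le-\lambda_k$.
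\end{proof}

\begin{theorem}\label{thm:splitting}
Let $M$ be any list of $r+1\ge3$ monomials in $K[x,y,z]$. Let $-\mu_1\ge\dots\ge-\mu_r$ be the Harder--Narasimhan slopes of $\Syz(M)$, and let $\bigoplus\cO(-b_i)$, with $b_1\le\dots\le b_r$, be its restriction to a general line. Then
\[
 |b_i-\mu_i|\le2-\frac3r\qquad\text{for } i=1,\dots,r .
\]
\end{theorem}

\begin{proof}
Restricting the filtration of Lemma~\ref{lem:HN} to $L$ gives a filtration of $E=\Syz(M)|_L$ by subbundles $G_k$ with quotients $\Syz(N_k)|_L$. By Proposition~\ref{pro:semistable}, the splitting degrees of $N_k$ differ from $\lambda_k$ by at most $\gamma_r$. Fix $i$, and choose $k$ with $\rank G_{k-1}<i\le\rank G_k$. Thus $\mu_i=\lambda_k$. For an integer $a$, the global sections of $E(a)$ generate a subsheaf whose rank is the number of indices $j$ with $b_j\le a$.

Let $a=\lfloor\lambda_k+\gamma_r\rfloor$. Then $G_k(a)$ is an iterated extension of globally generated bundles on $L\cong\PP^1$, so it is globally generated. Hence $b_i\le a$.

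Now let $a<\lambda_k-\gamma_r$. Then $(E/G_{k-1})(a)$ has no non-zero global section. So all sections of $E(a)$ lie in $G_{k-1}(a)$, and $b_i>a$.
\end{proof}

\begin{remark}
For an arbitrary semistable bundle of rank $r$, the Grauert--M\"ulich theorem bounds the deviation from the slope by $(r-1)/2$ (see \cite{OSS}). Symmetric powers of the tangent bundle attain this bound. It agrees with $2-3/r$ for $r=2,3$ and is larger for $r\ge4$. The generic splitting types of monomial almost complete intersections, where $r=3$, were studied in \cite{CN-syz}. The assumption on the characteristic is needed. In characteristic $p$, the list $(x^p,y^p,z^p)$ has splitting degrees $p$ and $2p$.
\end{remark}

\section{Monomial ideals of arbitrary type}\label{sec:main}

In this section $I\subset R$ is a proper Artinian monomial ideal with minimal generators $m_1,\dots,m_{r+1}$, and $A=R/I$. The numbers $b_i$ and $\mu_i$ refer to this list. Let $\omega$ be the number of minimal generators that are divisible by $xyz$. We first bound the rank that can be lost to cancellation.

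\begin{theorem}\label{thm:defect}
For every $d\ge1$,
\[
 \nu_d(I)-\omega\le\rank\ell_d\le\nu_d(I).
\]
If $d$ is even and $I$ is generated by squares of monomials, then $\rank\ell_d=\nu_d(I)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:packing}, we have to compare $e_d(I)$ with $\rho_d(I)$. Let $P_j$ be the punctures of the generators of degree less than $d$. Let $P_j^+$ be the enlargement of $P_j$ if $P_j$ is interior, and let $P_j^+=P_j$ otherwise. Suppose an interior puncture $Z=P(u)$ contains $P_j^+$. Then $P_j$ is interior, and $xu$ divides $m_j$. So all such $P_j$ lie in $P(xu)$, whose side length is $s(Z)-1\le\|Z\|$. Thus \eqref{eq:hyp} holds, and Proposition~\ref{pro:span} gives
\[
 \rho_d(I)\le\dim_K\sum_jV(P_j^+)\le e_d(I)+\omega .
\]

For the last claim, take $P_j^+=P_j$. The smallest puncture containing any given members of this family has even side length. So \eqref{eq:hyp} holds again, and $\rho_d(I)\le e_d(I)$.
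\end{proof}

As a consequence, the slopes determine the sizes of the largest packings.

\begin{corollary}\label{cor:formula}
For every $d\ge1$,
\[
 \rho_d(I)=\sum_{j}(d-\deg m_j)_+-\sum_{i}(d-\mu_i)_+ .
\]
In particular, $A$ has the matching property if the syzygy bundle of $I$ is semistable.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:line}(i), $e_d(I)=\sum(d-\deg m_j)_+-\sum(d-b_i)_+$. Apply this in degree $qd$ to the ideal $I^{[q]}$ generated by the $m_j^q$. Its splitting degrees are within $2$ of the numbers $q\mu_i$ by Theorem~\ref{thm:splitting}. Moreover, $e_{qd}(I^{[q]})$ is within $\omega$ of $\rho_{qd}(I^{[q]})$ by Theorem~\ref{thm:defect}. The latter number equals $q\rho_d(I)$, because an optimal cover consists of punctures of greatest common divisors of generators. Dividing by $q$ and letting $q$ grow gives the formula.

Suppose all $\mu_i$ equal $\mu$. If $d\le\mu$, then the formula and Lemma~\ref{lem:cluster}(ii) give $\rho_d(I)=\varepsilon_d(I)$. If $d\ge\mu$, then $d\ge\deg m_j$ for all $j$ by Proposition~\ref{pro:semistable}(ii), and the formula gives $\rho_d(I)=d$. By Proposition~\ref{pro:packing}, $\nu_d(I)$ equals $h(d-2)$ in the first case and $h(d-1)$ in the second.
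\end{proof}

\begin{corollary}\label{cor:classify}
Assume that no minimal generator of $I$ is divisible by $xyz$. Then the following conditions are equivalent:
\begin{enumerate}
\item $A$ has the weak Lefschetz property.
\item $A$ has the matching property.
\item $\sum_j(d-\deg m_j)_+-\sum_i(d-\mu_i)_+=\min\{d,\varepsilon_d(I)\}$ for all $d\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:defect}, Proposition~\ref{pro:packing}, and Corollary~\ref{cor:formula}.
\end{proof}

By \cite[Lemma~7.1]{CN}, the hypothesis holds whenever $A$ has type two. For these algebras, the conditions were made explicit in \cite[Theorem~7.2]{CN}.

We now allow arbitrary generators. Cancellation is confined to at most two degrees for each distinct slope.

\begin{theorem}\label{thm:degrees}
If $|d-\mu_i|>1-3/r$ for all $i$, then $\rank\ell_d=\nu_d(I)$.
\end{theorem}

\begin{proof}
Carry out those steps of the reduction in Section~\ref{sec:split} for which $\lambda_k<d-1+3/r$, and let $g_1,\dots,g_q$ be the resulting list. In each of these steps the splitting degrees of $N_k$ are less than $d+1$, by Proposition~\ref{pro:semistable}. So Lemma~\ref{lem:line}(ii) shows that $[IS]_{d-1}=\sum_i[g_iS]_{d-1}$.

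The remaining steps have $\lambda_k>d+1-3/r$. If $q\ge2$, then Proposition~\ref{pro:semistable}(i) shows that the splitting degrees of $(g_1,\dots,g_q)$ exceed $d-1$. Hence the sum is direct, and $e_d(I)=\sum(d-\deg g_i)_+$. This is the cost of a cover because each $m_j$ is divisible by some $g_i$. Thus $e_d(I)=\rho_d(I)$, and Proposition~\ref{pro:packing} applies.
\end{proof}

The next result uses only packings of the two neighboring regions.

\begin{theorem}\label{thm:shift}
Let $I$ be any proper Artinian monomial ideal in $K[x,y,z]$.
\begin{enumerate}
\item If some lozenge packing of $T_{d+1}(I)$ covers all its downward-pointing triangles, then $\rank\ell_d=\nu_d(I)$.
\item If $d\ge2$ and some lozenge packing of $T_{d-1}(I)$ covers all its upward-pointing triangles, then $\ell_d$ is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The assumption says $\nu_{d+1}(I)=h(d-1)$. By Proposition~\ref{pro:packing}, this means $\rho_{d+1}(I)=\varepsilon_{d+1}(I)$. Let $g_1,\dots,g_q$ be the greatest common divisors of the clusters of $I$ in $\cT_{d+1}$. By Lemma~\ref{lem:cluster}(ii), their punctures form an optimal cover in $\cT_{d+1}$. So its cost cannot be lowered by replacing a set $J$ of the $g_i$ by their greatest common divisor. By \eqref{eq:mu}, this says $\mu(J)\ge d+1$ whenever $|J|\ge2$.

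Proposition~\ref{pro:semistable}(i) now shows that the $g_i$ have no relation of degree $d-1$ in $S$. By Lemma~\ref{lem:cluster}(i), they generate $[IS]_{d-1}$. Hence $e_d(I)=\sum(d-\deg g_i)$. This is the cost of a cover in $\cT_d$, so $e_d(I)=\rho_d(I)$.

(ii) Suppose $\ell_d$ is not surjective. Then there is a non-zero functional $\varphi$ on $[S]_{d-1}$ that vanishes on $[IS]_{d-1}$. Let $P(g_1),\dots,P(g_p)$ be its maximal vanishing punctures. Every generator of degree less than $d$ is divisible by some $g_i$. If $p\ge1$, then Corollary~\ref{cor:vanishing} gives
\[
 \rho_{d-1}(I)\le\sum_{i=1}^p(d-1-\deg g_i)\le d-1+(p-3)_+-p\le d-2 .
\]
If $p=0$, then $\rho_{d-1}(I)=0\le d-2$. In both cases Proposition~\ref{pro:packing} yields $\nu_{d-1}(I)<h(d-2)$, contrary to the assumption.
\end{proof}

\begin{corollary}\label{cor:matching}
Assume that $A$ has the matching property, and let $e$ be the least degree $e\ge0$ with $h(e)\ge h(e+1)$. Then $\times\ell\colon[A]_j\to[A]_{j+1}$ is injective for $j\le e-2$ and surjective for $j\ge e+1$. Thus $A$ has the weak Lefschetz property if and only if the two maps
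\[
 [A]_{e-1}\longrightarrow[A]_e\longrightarrow[A]_{e+1}
\]
have maximal rank. In particular, this applies to every Artinian monomial ideal with semistable syzygy bundle.
\end{corollary}

\begin{proof}
Let $0\le j\le e-2$. Then $h(j)<h(j+1)<h(j+2)$, so $\nu_{j+3}(I)=h(j+1)$. Theorem~\ref{thm:shift}(i) gives $\rank\ell_{j+2}=\nu_{j+2}(I)=h(j)$.

Furthermore, $\nu_{e+2}(I)=h(e+1)$. So $\ell_{e+3}$ is surjective by Theorem~\ref{thm:shift}(ii). This means that $A/\ell A$ vanishes in degree $e+2$, hence in all larger degrees. The last claim follows from Corollary~\ref{cor:formula}.
\end{proof}

\section{Optimality of the bounds}\label{sec:ex}

The first two examples show that the constant in Theorem~\ref{thm:splitting} is attained on both sides, by semistable bundles of every rank. Fix $r\ge2$, and put $H=2r-3$.

\begin{example}\label{exa:low}
Let $I$ be generated by $x^H$, $y^H$, and the monomials $c_j=(xy)^jz^{H-2j}$ with $0\le j\le r-2$. These $r+1$ monomials have $\mu=H+H/r=H+2-3/r$. Semistability means that
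\[
 H-\deg m_J\ge(|J|-1)H/r\qquad\text{for all } J .
\]
This is clear if $m_J=1$. Otherwise we check the stronger bound $H-\deg m_J\ge2(|J|-1)$. Let $j_0$ and $j_1$ be the least and the largest index of a monomial $c_j$ in $J$. If $J$ contains neither $x^H$ nor $y^H$, then $H-\deg m_J=2(j_1-j_0)$, and the bound holds. If $J$ contains one of them, say $x^H$, then $m_J=x^{j_0}$ with $j_0\ge1$, and $|J|-1\le r-1-j_0$. The bound holds again.

The power sum $x^H+y^H$ is a polynomial in $xy$ and $x+y$, and $x+y=-z$ in $S$. This gives a relation of degree $H$. Hence $b_1=H=\mu-2+3/r$. The same identity provides the extremal examples in \cite{BB, DKR}.
\end{example}

\begin{example}\label{exa:high}
Let $I$ be generated by $y^r$, $z^r$, and the monomials $c_j=x^{H-2j}(yz)^j$ with $0\le j\le r-2$. Here $\mu=H+3/r$. Let $J$ be a set of at least two generators, $k$ of which are among the $c_j$, and define $j_0$ and $j_1$ as before. According to whether $J$ contains none, one, or both of $y^r$ and $z^r$, the number $\mu(J)-H$ equals
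\[
 \frac{2(j_1-j_0)}{k-1}\ge2,\qquad \frac{r-j_0}{k}\ge\frac{r}{r-1},\qquad\text{or}\qquad\frac3{k+1}\ge\frac3r .
\]
Each of these is at least $3/r$, so the syzygy bundle is semistable.

Let $R$ act on $K[X,Y,Z]$ by differentiation, and consider the form
\[
 F=(Y-Z)\bigl((X-Y)(X-Z)\bigr)^{r-2}
\]
of degree $H$. It is annihilated by $\ell$. It has degree $r-1$ in each of $Y$ and $Z$, so it is annihilated by $y^r$ and $z^r$. It changes sign when $Y$ and $Z$ are exchanged, so it is annihilated by every $c_j$. Thus $[S/IS]_H\ne0$, and Lemma~\ref{lem:line}(ii) gives $b_r\ge H+2$. Hence $b_r=\mu+2-3/r$.
\end{example}

Next we show that both exceptional maps in Corollary~\ref{cor:matching} can fail to have maximal rank for the same algebra.

\begin{example}\label{exa:both}
Let $I=(x^6,\,x^3y^3,\,x^3z^3,\,x^4yz,\,y^7,\,z^7,\,xy^3z^3)$. The Hilbert function of $A$ begins
\[
 1,\ 3,\ 6,\ 10,\ 15,\ 21,\ 24,\ 21,
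\]
so $e=6$. Any two of the four sextics have a greatest common divisor of degree at most $4$, and that of all four is $x^3$. By \eqref{eq:mu} with $d=7$, this gives $\mu(J)\ge7$ for all $J$, with equality for the set of sextics. Replacing them by $x^3$ leaves the list $(x^3,y^7,z^7,xy^3z^3)$, which is semistable with $\mu=8$. So the numbers $\mu_i$ are $7,7,7,8,8,8$. Corollary~\ref{cor:formula} gives $\rho_d(I)=\varepsilon_d(I)$ for $d\le7$ and $\rho_d(I)=d$ for $d\ge8$. Hence $A$ has the matching property.

The form $x^3(x^3+y^3+z^3-3xyz)$ lies in $I$ and is divisible by $\ell$. So $[A]_5\to[A]_6$ is not injective. The form $(Y-Z)^5(X-Y)(X-Z)$ of degree $7$ is annihilated by $\ell$ and by $I$. So $[A]_6\to[A]_7$ is not surjective.
\end{example}

In all these examples the failure comes from interior punctures of odd side length, and the linear form has no free parameters once the variables are rescaled. Forms of higher degree do have such parameters. We do not know whether they remove the exceptional degrees altogether.

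\begin{question}
Let $A$ be an Artinian monomial algebra in three variables over a field of characteristic zero, and let $f$ be a general quadric. Is the rank of $\times f\colon[A]_j\to[A]_{j+2}$ always the size of a largest matching between the two monomial bases?
\end{question}

\end{document}
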